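\documentclass[oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate, url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\Ran}{\mathbb{R}_{\mathrm{an}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ns}[1]{{}^{*}#1}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A planar trajectory that defines a Cantor set]{A trajectory of a planar polynomial vector field that defines a Cantor set but not the integers}
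\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a polynomial vector field on the plane with a bounded trajectory $\gamma$ such that the expansion of the real field by $\gamma$ defines a Cantor set but does not define the integers. Thus the alternative between d-minimality and definability of the integers, known for locally closed trajectories of linear vector fields, fails for planar polynomial ones. The proof reduces $\gamma$ to two doubly exponential sequences and uses lower bounds for sums of $S$-units to control the near-coincidences between them.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns expansions of the real field $\Rbar = (\R, <, +, \cdot)$, and of its expansion $\Ran$ by restricted analytic functions, by a \textit{trajectory} of a planar vector field, that is, by the image of a solution of the corresponding differential equation.

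A trajectory that spirals cannot be defined in an o-minimal structure, but it may still be tame. The standard example is a logarithmic spiral, which generates a \textit{d-minimal} structure: in every model of its theory, each definable subset of the line has interior or is a finite union of discrete sets \cite{Tameness}. An Archimedean spiral, by contrast, defines $\Z$, and with it every projective set. It is natural to ask whether anything else can happen. If $\cR$ is an o-minimal expansion of $\Rbar$ and $\gamma$ is a trajectory of a planar vector field definable in $\cR$, must $(\cR, \gamma)$ either be d-minimal or define $\Z$? We show that the answer is no, already for polynomial vector fields and for $\cR = \Rbar$ or $\cR = \Ran$.

\begin{thmA}
There is a polynomial vector field on $\R^2$ with a bounded invariant open annulus $\Omega$ in which the trajectories $\gamma$ of each of the following kinds have dense union.
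\begin{enumerate}[(i)]
\item $(\Rbar, \gamma)$ defines a Cantor set, and every subset of $\R$ definable in $(\Ran, \gamma)$ has interior or is nowhere dense.
\item $(\Rbar, \gamma)$ defines a countable compact set of infinite Cantor--Bendixson rank, and every subset of $\R$ definable in $(\Ran, \gamma)$ has interior or is countable.
\item $(\Rbar, \gamma)$ defines $\Z$.
\end{enumerate}
In cases (i) and (ii), neither $(\Rbar, \gamma)$ nor $(\Ran, \gamma)$ is d-minimal, and neither defines $\Z$.
\end{thmA}

The classification of expansions by trajectories was begun by Miller and Speissegger. Miller \cite{Linear} proves the alternative above for locally closed trajectories of linear vector fields in any dimension. Miller and Speissegger \cite{MS} study it over $\Ran$ for trajectories that tend to a suitably nondegenerate singular point of an analytic planar field. The abstract of the survey lecture \cite{Fields} records that no further outcome was known for definable planar vector fields. Recent work of Zhang \cite{Zhang} treats dense windings of a torus, which are not locally closed and do not occur in the plane.

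Structures that define a Cantor set but not $\Z$ were first constructed by Friedman, Kurdyka, Miller and Speissegger \cite{FKMS}; see \cite{HM} for further examples, including structures whose definable subsets of $\R$ have interior or are countable. In those constructions a very thin set is built for the purpose and added as a predicate. In Theorem A the differential equation is fixed and explicit, and only the initial condition is chosen.

We deduce Theorem A from two results. The first is dynamical. Our annulus is bounded by two polycycles, and every trajectory inside it spirals away from one and toward the other. In suitable coordinates, the return maps that approach them are $x \mapsto x^2$ and $x \mapsto x^3$. For $\alpha > 0$ we accordingly write
$$E_q(\alpha) = \{e^{-\alpha q^n} : n \in \N\}.$$
For a subfield $K$ of $\R$, let $\Ran^K$ be the expansion of $\Ran$ by the power functions with exponents in $K$.

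\begin{thmB}
Let $K = \Q(\sqrt2, \sqrt3)$. There are a polynomial vector field on $\R^2$, a bounded invariant open annulus $\Omega$, a continuous map $\iota : \R_{>0} \to \Omega$ whose image meets every trajectory in $\Omega$, and a continuous function $\beta : \R_{>0} \to \R_{>0}$ with the following properties. If $\gamma$ is the trajectory through $\iota(\rho)$ and $\beta = \beta(\rho)$, then:
\begin{enumerate}[(i)]
\item $\gamma$ is definable in $(\Ran^K, E_2(\rho\beta), E_3(\beta))$;
\item $(\Rbar, \gamma)$ defines the ranges of positive sequences $(a_n)$ and $(b_m)$ such that $a_n e^{\rho\beta 2^n}$ and $b_m e^{\beta 3^m}$ converge to positive limits.
\end{enumerate}
\end{thmB}

By a theorem of Miller and Tyne \cite{MT}, each of the two sequences alone generates a d-minimal expansion of $\Ran^K$. The new behavior therefore comes from the interaction between the two ends of $\gamma$, and we make no claim about half-trajectories. The interaction is measured by the set
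$$\Lambda(\rho) = \bigcap_{l \in \N} \overline{\{\rho 2^n - 3^m : n, m \geq l\}}.$$
Our second result says that this set can be complicated while the structure stays tame.

\begin{thmC}
Let $\cR$ be a polynomially bounded o-minimal expansion of $\Rbar$ whose field of exponents is a number field, and let $\beta : \R_{>0} \to \R_{>0}$ be continuous. Put $\cR_\rho = (\cR, E_2(\rho\beta(\rho)), E_3(\beta(\rho)))$. Each of the following holds for a dense set of $\rho > 0$.
\begin{enumerate}[(i)]
\item $\Lambda(\rho)$ is a Cantor set, and every subset of $\R$ definable in $\cR_\rho$ has interior or is nowhere dense.
\item $\Lambda(\rho)$ is countable and compact of infinite Cantor--Bendixson rank, and every subset of $\R$ definable in $\cR_\rho$ has interior or is countable.
\end{enumerate}
\end{thmC}

A theorem of Friedman and Miller \cite{FM} reduces Theorem C to a statement about images of the two sequences under $\cR$-definable functions, and we control these images using Evertse's results on sums of $S$-units \cite{Evertse}. Schulz \cite{Schulz} pairs tools of these two kinds to prove that $(\Z, <, +, 2^\N, 3^\N)$ does not define multiplication. Here we must also create infinitely many near-coincidences between $\rho 2^n$ and $3^m$ while excluding all others, which is done in Section 4. In Section 5 we show that the resulting limit set remains small under all definable functions. Granting Theorems B and C, the main result follows quickly.

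\begin{proof}[Proof of Theorem A]
Take the vector field of Theorem B, and let $\gamma$ be the trajectory through $\iota(\rho)$. If $\rho$ ranges over a dense subset of $\R_{>0}$, these trajectories have dense union in $\Omega$. The structure $(\Rbar, \gamma)$ defines the set of positive limit points of $a_n/b_m$ as $a_n, b_m \to 0$. This set is $\{Ce^{-\beta t} : t \in \Lambda(\rho)\}$ for some $C > 0$, so it is homeomorphic to $\Lambda(\rho)$. By \cite{Powers}, $\Ran^K$ is o-minimal and polynomially bounded with field of exponents $K$. Theorem C with $\cR = \Ran^K$ now gives (i) and (ii). In both cases the compact set in question has no interior and is not a finite union of discrete sets, so d-minimality fails. In both cases $\Q$ is not definable, so $\Z$ is not.

For (iii), note that for fixed $t \in \Q$ and $l \in \N$ the numbers $(3^m + t)/2^n$ with $n, m \geq l$ come arbitrarily close to every positive real. By the Baire category theorem, $\Lambda(\rho) = \R$ for a comeager set of $\rho$. For such $\rho$, the quotients of elements of the closed discrete set $\{1/a_n : n \in \N\} \cup \{1/b_m : m \in \N\}$ are dense in $\R_{>0}$. So $(\Rbar, \gamma)$ defines $\Z$ by Hieronymi's theorem, stated below as Fact \ref{hieronymi}.
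\end{proof}

\section{Preliminaries}

We let $\N = \{0, 1, 2, \dots\}$. ``Definable'' means definable with parameters. A \textit{Cantor set} is a nonempty compact subset of $\R$ with no interior and no isolated points. For the basic theory of o-minimal structures we refer to \cite{Dries}. If $\cR$ expands $\Rbar$ and $E \subseteq \R$, then $(\cR, E)^\#$ is the expansion of $\cR$ by all subsets of all the sets $E^l$.

\begin{fact}[Friedman and Miller \cite{FM}]
\label{fm}
Let $\cR$ be an o-minimal expansion of $\Rbar$ and let $E \subseteq \R$. Suppose that the closure of $f(E^l)$ is nowhere dense for every $l$ and every $f : \R^l \to \R$ definable in $\cR$. Then every subset of $\R$ definable in $(\cR, E)^\#$ has interior or is nowhere dense. The same holds with ``countable'' in place of ``nowhere dense'' in both places.
\end{fact}

\begin{fact}[Hieronymi \cite{Hieronymi}]
\label{hieronymi}
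If $D \subseteq \R$ is closed and discrete and $f : D^l \to \R$ has somewhere dense image, then $(\Rbar, f)$ defines $\Z$.
\end{fact}

We fix an ultrapower $\ns\R$ of $\R$ by a nonprincipal ultrafilter on $\N$. Every set, function and sequence extends to it, and we omit the star on functions and sequences. An element is \textit{finite} if it is bounded in absolute value by a real number, and then $\st$ denotes its standard part. We write $a \sim b$ if $a/b - 1$ is infinitesimal, and $a = O(b)$ if $|a| \leq C|b|$ for a real $C$. A \textit{block} is a coset of $\Z$ in $\ns\Z$.

Let $\cR$ be a polynomially bounded o-minimal expansion of $\Rbar$ with field of exponents $K$, in a language containing the power functions $x^s$ for $s \in K$. For $k \preceq \ns\cR$ and $S \subseteq \ns\R$, let $k\langle S \rangle$ be the definable closure of $k \cup S$ in $\ns\cR$. Let $v$ be the valuation whose ring consists of the finite elements. For $F \preceq \ns\cR$, the value group $vF$ is a $K$-vector space, and the standard parts of the finite elements of $F$ form an elementary substructure $\st F$ of $\cR$. We write $\rk$ for rank with respect to definable closure. The \textit{Wilkie inequality} \cite[\S 5]{TConvex} says that if $k \preceq \cR$ and $k \preceq F \preceq \ns\cR$ with $\rk(F|k)$ finite, then
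$$\rk(F|k) \geq \rk(\st F|k) + \dim_K vF.$$

\begin{defn}
A set $\cB$ of positive elements of $\ns\R$ is \textit{independent} if no nontrivial $K$-linear combination of their logarithms is finite; equivalently, their values are linearly independent over $K$. A \textit{$k$-monomial in $\cB$} is an element $c\,b_1^{s_1} \cdots b_n^{s_n}$ with $c \in k^\times$, $b_i \in \cB$ and $s_i \in K$.
\end{defn}

\begin{lem}
\label{monomials}
If $k \preceq \cR$ and $\cB$ is independent, then every nonzero $z \in k\langle \cB \rangle$ satisfies $z \sim w$ for some $k$-monomial $w$ in $\cB$.
\end{lem}
\begin{proof}
We may assume $\cB = \{b_1, \dots, b_n\}$. Then $F = k\langle \cB \rangle$ has rank at most $n$ over $k$, and $vF$ has dimension at least $n$. By the Wilkie inequality, the $v(b_i)$ span $vF$ and $\st F = k$. The lemma follows.
\end{proof}

\section{A Polynomial Vector Field with Two Polycycles}

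In this section $K = \Q(\sqrt2, \sqrt3)$. Let $(r, \theta)$ be polar coordinates on the punctured plane, and put
$$y = r^2 - 1, \quad z = 3 - y, \quad s = \sin\theta, \quad c = \cos\theta, \quad f = y^2 - s^2, \quad g = z^2 - s^2.$$
Let $\kappa = 3 - 2\sqrt2$ and $\nu = 2 - \sqrt3$. These lie in $(0,1)$ and satisfy
$$\frac{1+\kappa}{1-\kappa} = \sqrt2, \qquad \frac{1+\nu}{1-\nu} = \sqrt3.$$
In the coordinates $(\theta, y)$, define $X = gX_1 + fX_2$, where
\begin{align*}
X_1 &= (y + \kappa sc)\,\partial_\theta + (sc + \kappa yc^2)\,\partial_y, \\
X_2 &= (z - \nu sc)\,\partial_\theta - (sc - \nu zc^2)\,\partial_y.
\end{align*}
The functions $r^2s^2$, $r^2sc$, $r^2c^2$ and the vector fields $\partial_\theta$, $r^2\partial_y$ are polynomial in Cartesian coordinates. Hence $r^6X$ is a polynomial vector field on $\R^2$. It is the field of Theorems A and B. Away from the origin it has the same trajectories as $X$, so we work with $X$. Our annulus is
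$$\Omega = \{|s| < y < 3 - |s|\}.$$
Let $\Sigma$ be the segment $\Omega \cap \{\theta = \pi/2\}$, which we identify with the interval $1 < y < 2$.

\begin{lem}
\label{portrait}
The annulus $\Omega$ is invariant, and each of its two boundary curves is a polycycle with two hyperbolic saddles. The ratio of the contracting to the expanding eigenvalue is $-\sqrt3$ for $X$ at the outer saddles, and $-\sqrt2$ for $-X$ at the inner saddles. Every trajectory in $\Omega$ meets $\Sigma$, and the return map $P$ is an increasing analytic bijection of $\Sigma$ with $P(y) > y$.
\end{lem}
\begin{proof}
Direct computation gives
\begin{align*}
X_1 f &= 2\kappa c^2 f, & X_2 f &= -6sc + 2\nu c^2(yz + s^2), \\
X_2 g &= -2\nu c^2 g, & X_1 g &= -6sc - 2\kappa c^2(yz + s^2).
\end{align*}
So $Xf$ is a multiple of $f$ and $Xg$ is a multiple of $g$. It follows that $\Omega$ and its boundary are invariant. On $\Omega$ we also obtain
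\begin{equation}
\label{lyapunov}
X\log(f/g) = 6c^2(\kappa z + \nu y).
\end{equation}
On $\overline\Omega$ we have $y, z \geq |s|$, and therefore
$$X\theta \geq (1-\kappa)gy + (1-\nu)fz.$$
Since $f$ and $g$ have no common zero in $\overline\Omega$, the right side is positive except at the four points with $s = 0$ and $y \in \{0, 3\}$.

The field is invariant under $\theta \mapsto \theta + \pi$, so it suffices to examine the two of these points with $\theta = 0$. At $y = 0$ we have $g = 9$, and $f$ vanishes to second order. The linear part of $X$ there is $9(y + \kappa\theta)\partial_\theta + 9(\theta + \kappa y)\partial_y$, with eigenvalues $9(\kappa \pm 1)$. At $z = 0$ it is $9(z - \nu\theta)\partial_\theta + 9(\theta - \nu z)\partial_z$, with eigenvalues $9(-\nu \pm 1)$. This gives the stated ratios. The separatrices are the invariant curves $y = \pm s$ and $z = \pm s$, which do not meet $\Omega$.

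Along a trajectory in $\Omega$ the angle $\theta$ increases. If it stayed bounded in one time direction, then $X\theta$ would vanish on the corresponding limit set. The trajectory would then converge to a saddle and so lie on a separatrix, which is impossible. Hence every trajectory in $\Omega$ crosses $\Sigma$ in both time directions, and $P$ is an increasing analytic bijection. By (\ref{lyapunov}), $f/g$ increases strictly along trajectories. On $\Sigma$ it is an increasing function of $y$, so $P(y) > y$.
\end{proof}

Thus $P^m(y) \to 2$ and $P^{-n}(y) \to 1$ for every $y \in \Sigma$. We describe the two ends by the maps
$$Q_3(w) = 2 - P(2 - w), \qquad Q_2(w) = P^{-1}(1 + w) - 1.$$

\begin{lem}
\label{arcs}
Let $q \in \{2, 3\}$ and $\mu = \sqrt q$. There is a function $U$, analytic near $0 \in \R^2$ and with $U(0) > 0$, such that $Q_q(w) = w^q\,U(w, w^\mu)$ for small $w > 0$. Moreover, the arcs of trajectories from $y$ to $P(y)$, for $y \in \Sigma$, form a family definable in $\Ran^K$.
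\end{lem}
\begin{proof}
We treat the outer polycycle; for the inner one, replace $X$ by $-X$. Siegel's theorem \cite{Siegel} states that an analytic vector field is analytically linearizable at a singular point whose eigenvalues satisfy $|k_1\lambda_1 + k_2\lambda_2 - \lambda_i| \geq C(k_1 + k_2)^{-\tau}$ for some $C, \tau > 0$ and all $k_1, k_2 \in \N$ with $k_1 + k_2 \geq 2$. This applies because $\mu$ is a quadratic irrational. The linearization tangent to the identity is unique, hence real. So each saddle has a real analytic chart $(\xi, \eta)$, containing $[-1,1]^2$, in which $\Omega$ is the positive quadrant and $X$ is a positive multiple of $\xi\partial_\xi - \mu\eta\partial_\eta$. The trajectory entering at $(w, 1)$ follows the curve $\xi^\mu\eta = w^\mu$ and leaves at $(1, w^\mu)$.

Outside these two squares the polycycle consists of regular arcs, cut by $\overline\Sigma$ into three. The transition maps along them are analytic germs $\psi_1, \psi_2, \psi_3$ with $\psi_i(0) = 0$ and $\psi_i'(0) > 0$. Hence
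$$Q_q(w) = \psi_3\big(\psi_2(\psi_1(w)^\mu)^\mu\big).$$
Here $\psi_2(\psi_1(w)^\mu) = w^\mu V(w, w^\mu)$ with $V$ analytic and $V(0) > 0$. Since $\mu^2 = q$ is an integer, $Q_q$ has the required form.

For $y$ near an end of $\Sigma$, the arc from $y$ to $P(y)$ consists of five pieces. Two are given in the charts by the equation above. The other three are segments of the analytic flow, with bounded travel times that depend analytically on their initial points. All five are definable in $\Ran^K$ uniformly in $y$. For $y$ in a compact part of $\Sigma$, the whole arc is such a segment of the flow.
\end{proof}

The next lemma is B\"ottcher's classical construction, carried out in two variables.

\begin{lem}
\label{bottcher}
For $q \in \{2, 3\}$ there is a continuous increasing function $\phi_q$, defined for small $w > 0$ and definable in $\Ran^K$, such that $\phi_q(Q_q(w)) = \phi_q(w)^q$ and $\phi_q(w)/w$ has a positive limit as $w \to 0$.
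\end{lem}
\begin{proof}
Put $G(u_1, u_2) = (u_1^q\,U(u), u_2^q\,U(u)^\mu)$, so that $G(w, w^\mu) = (Q_q(w), Q_q(w)^\mu)$. The linear part of $G$ is zero. So $G$ maps a small complex polydisc into itself, and we may assume $\log U$ is holomorphic and bounded there. The series
$$\Phi = \sum_{i \geq 0} q^{-i-1}\,(\log U) \circ G^{i}$$
converges uniformly, is real at real points, and satisfies $q\Phi = \log U + \Phi \circ G$. Then $\phi_q(w) = w\exp\Phi(w, w^\mu)$ satisfies the functional equation and is definable for small $w$. Both $\phi_q(w)/w$ and $\phi_q'(w)$ tend to $e^{\Phi(0)}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $y \in \Sigma$ put $a_n = P^{-n}(y) - 1$ and $b_m = 2 - P^m(y)$. By Lemma \ref{bottcher} there are positive numbers $\alpha_2(y)$ and $\alpha_3(y)$ such that
\begin{equation}
\label{ends}
\phi_2(a_n) = e^{-\alpha_2(y)2^n}, \qquad \phi_3(b_m) = e^{-\alpha_3(y)3^m}
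\end{equation}
for all large $n$ and $m$, locally uniformly in $y$. Thus $\alpha_2$ is continuous and strictly decreasing, and $\alpha_3$ is continuous and strictly increasing. Also $\alpha_2 \circ P = \alpha_2/2$ and $\alpha_3 \circ P = 3\alpha_3$. It follows that $\alpha_2/\alpha_3$ is a homeomorphism from $\Sigma$ onto $\R_{>0}$. Let $\iota$ be its inverse, and let $\beta = \alpha_3 \circ \iota$.

Let $\gamma$ be the trajectory through $y = \iota(\rho)$. Then $\gamma \cap \Sigma = \{P^n(y) : n \in \Z\}$, so (ii) follows from (\ref{ends}) and Lemma \ref{bottcher}. By (\ref{ends}) again, $\gamma \cap \Sigma$ is definable in $(\Ran^K, E_2(\rho\beta), E_3(\beta))$. The trajectory is the union of the arcs of Lemma \ref{arcs} that start in this set, which proves (i).
\end{proof}

\section{A Diophantine Construction for Powers of Two and Three}

Fix a number field $K \subseteq \R$. We will construct $\rho$ so that $\rho 2^{N_j} - 3^{M_j}$ takes nearly prescribed values along a sparse sequence of exponents, and so that this accounts for every bounded $K$-linear combination of large numbers $\rho 2^n$ and $3^m$. We need the following special case of two theorems of Evertse, both consequences of the Subspace Theorem.

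\begin{fact}[{\cite[Theorems 1 and 2]{Evertse}}]
\label{evertse}
Let $s_1, \dots, s_l \in K^\times$, and consider sums $\sum_i s_iz_i$ with $z_i = 2^{n_i}3^{m_i}$ and $n_i, m_i \in \Z$.
\begin{enumerate}[(i)]
\item Up to a common factor, there are only finitely many $(z_i)$ for which the sum vanishes but no proper nonempty subsum does.
\item For each $\varepsilon > 0$ there is $C > 0$ such that, whenever no nonempty subsum vanishes and all $|n_i|, |m_i| \leq h$, we have $|\sum_i s_iz_i| \geq Ce^{-\varepsilon h}\max_i z_i$.
\end{enumerate}
\end{fact}

\begin{lem}
\label{sunit}
Let $s_1, \dots, s_l \in K^\times$, and let $h \in \ns\R$ be positive and infinite. Let $(n_i, m_i) \in \ns\Z^2$ be pairwise at infinite distance, with $n_i, m_i = O(h)$. Then for every real $\varepsilon > 0$,
$$\Big|\sum_i s_i2^{n_i}3^{m_i}\Big| \geq e^{-\varepsilon h}\max_i 2^{n_i}3^{m_i}.$$
\end{lem}
\begin{proof}
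By Fact \ref{evertse}(i), a minimal vanishing subsum would contain two terms whose exponent vectors are at finite distance. So no subsum vanishes, and we may apply Fact \ref{evertse}(ii) with a smaller $\varepsilon$.
\end{proof}

Fix finite sets $K_1 \subseteq K_2 \subseteq \cdots$ that contain $0$ and have union $K$.

\begin{defn}
For $q \in \{2, 3\}$ and $r \geq 1$, let $\cS_r(q)$ consist of $0$ and all numbers $A = \sum_{i=1}^r s_iq^{n_i}$ with $s_i \in K_r$, $n_i \in \N$ and $q^{n_i} \leq r|A|$. An \textit{$r$-pair} is a pair $(A, B) \in \cS_r(2) \times \cS_r(3)$ with $|A| \geq 2$ and $|B| \leq |A|^2$. Its \textit{size} is $\log_2|A|$. It \textit{captures} a real number $\rho$ if $|\rho - B/A| \leq |A|^{-1/2}$.
\end{defn}

We have $\cS_r(q) \subseteq \cS_{r+1}(q)$. For fixed $r$ and $x \geq 1$, the set $\cS_r(q)$ has $O(x^r)$ elements of absolute value at most $2^x$. So there are $O(x^{2r})$ $r$-pairs of size at most $x$.

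Any nonzero $K$-linear combination $A$ of elements $q^n$ with $n \in \ns\N$ has a \textit{reduced form} $A = \sum_i s_iq^{n_i}$, where $s_i \in K^\times$ and $n_1 > n_2 > \cdots$ lie in distinct blocks. It is obtained by collecting the terms in each block. Then $A \sim s_1q^{n_1}$, and hence $A \in \ns\cS_r(q)$ for some standard $r$.

For the next three lemmas, we attach the following notation to a real number $\rho_* > 0$. For $N \in \Z$, let $M(N)$ be the unique integer such that
$$\rho_N := 3^{M(N)}/2^N \in [\rho_*/\sqrt3,\ \rho_*\sqrt3).$$
A pair $(A, B)$ \textit{spoils} $N$ if $|\rho_N - B/A| \leq 2|A|^{-1/2}$. We want to find $N$ with $\rho_N$ close to $\rho_*$ that is not spoiled in a long range of sizes. There are many more pairs than candidates for $N$, so counting alone will not do this. We first prove a gap principle.

\begin{lem}
\label{gap}
Fix $r$ and $\rho_*$, and let $x$ be sufficiently large. If $N$ and $N'$ are each spoiled by an $r$-pair of size in $[x/5, x]$, and $|N - N'| \leq 5x$, then $|N - N'| \leq 2x$.
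\end{lem}
\begin{proof}
Otherwise there is a counterexample in $\ns\R$ with $x$ infinite. Let $(A, B)$ and $(A', B')$ be the two pairs, and put $M = M(N)$ and $M' = M(N')$. Then $\rho_NA = B(1 + O(2^{-x/10}))$, and likewise for $N'$. Hence
\begin{equation}
\label{cross}
2^{N'-N}3^{M-M'}AB' - A'B = O(2^{-x/10}A'B).
\end{equation}
Write $A, B, A', B'$ in reduced form and expand the left side. All exponents are $O(x)$. Within each of the two products, the exponent vectors are pairwise at infinite distance. The exponents of $2$ in $A$ and $A'$ lie between $0$ and $x + O(1)$, while $|N - N'| > 2x$. So exponent vectors from different products are also at infinite distance. Thus Lemma \ref{sunit} applies with $h = x$, and for small $\varepsilon$ it contradicts (\ref{cross}).
\end{proof}

\begin{lem}
\label{baker}
Fix $\rho_*$. There is $\tau \geq 1$ such that for all sufficiently large $x$:
\begin{enumerate}[(i)]
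\item if $0 < |N - N'| \leq x$, then $|\rho_N - \rho_{N'}| \geq x^{-\tau}$;
\item every interval of length $x$ contains an integer $N$ with $|\rho_N - \rho_*| \leq x^{-1/\tau}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\vartheta = \log 2/\log 3$, and let $\|\cdot\|$ denote distance to $\Z$. By Baker's theorem \cite[Theorem 3.1]{Baker}, there is $C$ with $\|n\vartheta\| \geq (2n)^{-C}$ for all integers $n \geq 1$. Since $\log_3\rho_N \equiv -N\vartheta \pmod 1$, this gives (i). For (ii), given $H \geq 1$, Dirichlet's theorem provides $1 \leq n \leq H$ with $\|n\vartheta\| \leq 1/H$. For any $N_0$, the points $(N_0 + in)\vartheta$ with $0 \leq i \leq 1/\|n\vartheta\|$ come within $1/H$ of every point of $\R/\Z$. Here $in \leq H(2H)^C$, so we may take $H$ to be a small fixed power of $x$.
\end{proof}

\begin{lem}
\label{selection}
Fix $r$. For almost every $\rho_* > 0$ there is $x_0$ with the following property. For every $\delta > 0$ there are arbitrarily large $N$ such that $|\rho_N - \rho_*| < \delta$ and no $r$-pair of size in $[x_0, N/10]$ spoils $N$.
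\end{lem}
\begin{proof}
By the Borel--Cantelli lemma, for almost every $\rho_*$ there is $x_0$ such that
\begin{equation}
\label{generic}
|\rho_* - B/A| \geq 2x^{-2r-2} \quad \text{for every $r$-pair $(A,B)$ of size } x \geq x_0.
\end{equation}
Enlarge $x_0$ so that $x^{-2r-2} > 2 \cdot 2^{-x/2}$ for $x \geq x_0$. Let $a$ be a large integer, let $b = (6r+2)a$, and let $d > b$ be an integer.

Call a half-open subinterval of $[5^d, 2 \cdot 5^d)$ of length $5^i$ \textit{clean} if none of its integers is spoiled by an $r$-pair of size in $(5^{i-1}, 5^{d-1}]$. The whole interval is vacuously clean. Suppose that $i \geq a$, and divide a clean interval of length $5^{i+1}$ into five equal half-open parts. By Lemma \ref{gap} with $x = 5^i$, its integers that are spoiled at a size in $[5^{i-1}, 5^i]$ form a set of diameter at most $2 \cdot 5^i$. This set meets at most three of the parts, so at least two parts are clean.

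We thus find a clean interval $W$ of length $5^b$ containing $2^{b-a}$ disjoint clean intervals of length $5^a$. In each of these, Lemma \ref{baker}(ii) gives an integer $N$ with $|\rho_N - \rho_*| \leq 5^{-a/\tau}$. All the chosen integers satisfy $N/10 < 5^{d-1}$, so it remains to consider pairs of size $x \in [x_0, 5^a]$.

If $x \leq b^2$, then $5^{-a/\tau} \leq x^{-2r-2}$ because $a$ is large. By (\ref{generic}), the pair spoils none of the chosen integers. If $x > b^2$, then $4 \cdot 2^{-x/2} < 5^{-b\tau}$, so by Lemma \ref{baker}(i) the pair spoils at most one integer of $W$. There are $O(5^{2ra})$ such pairs, and $2^{b-a} = 2^{(6r+1)a}$ chosen integers. For large $a$, one of the chosen integers is therefore as required.
\end{proof}

We can now construct $\rho$. The pattern of near-coincidences is prescribed by a function $p : \Z_{>0} \to \N$ with $p(j) < j$. We regard $p$ as the parent function of a tree on $\N$ with root $0$.

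\begin{prop}
\label{construction}
Let $p$ be as above, let $\beta : \R_{>0} \to \R_{>0}$ be continuous, and let $I_0 \subseteq \R_{>0}$ be a nonempty open interval. There are $\rho \in I_0$, increasing sequences $(N_j)_{j \geq 1}$ and $(M_j)_{j \geq 1}$ in $\N$, and reals $L_j$ with $L_1 \geq 3$ and $L_{j+1} \geq 2L_j$, such that the following hold. Put $t_0 = 0$ and $t_j = \rho 2^{N_j} - 3^{M_j}$.
\begin{enumerate}[(i)]
\item For $j \geq 1$, we have $e^{-L_j} < t_j - t_{p(j)} < 2e^{-L_j}$.
\item For $j \geq 1$, we have
$$|s_1L_1 + \dots + s_jL_j + \beta(\rho)(\rho A - B)| > j$$
whenever $s_1, \dots, s_j \in K_j$, $s_j \neq 0$, $A \in \cS_j(2)$, $B \in \cS_j(3)$ and $|A|, |B| \leq L_j^3$.
\item For $j \geq 2$, no $(j-1)$-pair of size in $(4N_{j-1}, N_j/10)$ captures $\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
We choose $L_j$, $N_j$, $M_j$ and bounded open intervals $I_j$ with $\overline{I_j} \subseteq I_{j-1}$, so that the conditions with index $j$ hold for every $\rho \in I_j$. We also require that the points of $I_j$ captured by no $j$-pair of size greater than $4N_j$ form a set of positive measure. Any $\rho \in \bigcap_j I_j$ will then do.

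At stage $j$, choose $\rho_* \in I_{j-1}$ satisfying Lemma \ref{selection} for $r = j$, with constant $x_0$. If $j \geq 2$, choose it so that no $(j-1)$-pair of size greater than $4N_{j-1}$ captures it.

Next we choose $L_j \in [H, 2H]$, for large $H$, so that (ii) holds at $\rho_*$. There are $O((\log H)^{2j})$ choices of $s_1, \dots, s_j, A, B$ with $|A|, |B| \leq 8H^3$. Each excludes an interval of values of $L_j$ whose length is bounded independently of $H$, so such an $L_j$ exists.

Choose $\delta > 0$ so that every $\rho$ within $2\delta$ of $\rho_*$ lies in $I_{j-1}$, satisfies (ii), and, if $j \geq 2$, is captured by no $(j-1)$-pair of size in $(4N_{j-1}, x_0]$. These are finitely many open conditions, and all hold at $\rho_*$. Take a large $N_j = N$ from Lemma \ref{selection}, put $M_j = M(N)$, and let
$$J = [\rho_N - 2^{-N},\ \rho_N + 2^{-N}].$$
Then $J$ lies within $2\delta$ of $\rho_*$. A pair of size in $[x_0, N/10]$ that captured a point of $J$ would spoil $N$. So (ii) and (iii) hold throughout $J$.

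Regard each $t_i$ as a function of $\rho$. On $J$ we have $0 \leq t_{p(j)} < 1/4$ by the earlier instances of (i), while $t_j$ runs from $-1$ to $1$. The function $t_j - t_{p(j)}$ is affine with positive slope at most $2^N$. Hence the points of $J$ satisfying (i) form an open interval $I_j$ of length at least $e^{-L_j}2^{-N}$. The $j$-pairs of size greater than $4N$ capture a set of measure $O(N^{2j}2^{-2N})$. Since $L_j$ was fixed before $N$, this is less than the length of $I_j$ once $N$ is large.
\end{proof}

Fix data as in Proposition \ref{construction}, and write $\beta$ for $\beta(\rho)$. Note that $0 \leq t_j < 1$ for all $j$. Call $m \in \ns\N$ \textit{free} if it is infinite and its block contains no $M_j$, where $j$ ranges over $\ns\Z_{>0}$.

\begin{lem}
\label{lower}
Let $A \neq 0$ be a $K$-linear combination of elements $2^n$ with $n \in \ns\N$ infinite. Let $B$ be a $K$-linear combination of elements $3^m$ with $m$ free. Then $|\rho A - B| > |A|^{1/2}$.
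\end{lem}
\begin{proof}
Suppose not. Since $A$ is infinite, we have $B \sim \rho A$. So for some standard $r$, the pair $(A, B)$ is an $r$-pair of infinite size that captures $\rho$. By Proposition \ref{construction}(iii) and transfer, its size lies in $[N_j/10, 4N_j]$ for some infinite $j$. Write $N = N_j$ and $M = M_j$. Then
$$|3^MA - 2^NB| \leq 2^N|\rho A - B| + |t_jA| = O(2^{-N/20}\,3^MA).$$
Expand the left side using the reduced forms of $A$ and $B$. The exponent vectors have the forms $(n, M)$ and $(N, m)$, and are $O(N)$. They are pairwise at infinite distance because each $m$ is free. This contradicts Lemma \ref{sunit}.
\end{proof}

\begin{prop}
\label{independence}
The set $\Lambda(\rho)$ is the set of subsequential limits of $(t_j)$. Moreover, no nontrivial $K$-linear combination of the following elements is finite:
\begin{itemize}
\item $\rho\beta 2^n$, for one $n$ from each block of infinite elements of $\ns\N$;
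\item $\beta 3^m$, for one $m$ from each block of free elements;
\item $L_j$, for all infinite $j$.
\end{itemize}
\end{prop}
\begin{proof}
The points of $\Lambda(\rho)$ are the standard parts of the finite elements $\rho 2^n - 3^m$ with $n$ and $m$ infinite. For such an element, $m$ is not free by Lemma \ref{lower}. So $m = M_j + l$ with $j$ infinite and $l \in \Z$. Then $2^{n - N_j} \sim 3^l$, which forces $n = N_j$ and $l = 0$. Thus $\Lambda(\rho) = \{\st t_j : j \text{ infinite}\}$, which is the first assertion.

Now suppose that $L + \beta(\rho A - B)$ is finite, where $L$ is a combination of the $L_j$ and $A$, $B$ are combinations of the chosen powers. By Lemma \ref{lower}, both $A$ and $B$ are $O(1 + |\rho A - B|^2)$. If no $L_j$ occurs, then $A$ and $B$ are finite, so all their coefficients vanish. Otherwise let $j$ be the largest index that occurs. Then $\rho A - B = O(L_j)$, so $|A|, |B| \leq L_j^3$. Since $j$ is infinite, we have $K \subseteq \ns K_j$, $A \in \ns\cS_j(2)$ and $B \in \ns\cS_j(3)$. By Proposition \ref{construction}(ii) and transfer, the combination exceeds $j$ in absolute value, a contradiction.
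\end{proof}

\section{A Sparseness Result for Doubly Exponential Sequences}

Let $\cR$ be polynomially bounded and o-minimal with field of exponents $K$, as in Section 2. To apply Fact \ref{fm}, we must bound the standard parts of definable functions of nonstandard terms of our two sequences. Lemma \ref{monomials} does this for independent terms. The quotients arising from the exponents $(N_j, M_j)$ are not independent, but we will write them as lacunary sums of independent elements. The following lemma handles such sums. Its proof is an argument with pseudo-limits in the manner of Kaplansky \cite{Kaplansky}.

\begin{lem}
\label{lacunary}
Let $k \preceq \cR$, and let $\cB$ be independent. Let $b_{i,n}$, for $1 \leq i \leq r$ and $n \in \N$, be pairwise distinct elements of $\cB$. Let $\xi_1, \dots, \xi_r \in \ns\R$ satisfy
$$\xi_i - (b_{i,0} + \dots + b_{i,n-1}) \sim b_{i,n} \quad \text{for all } n \in \N.$$
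Then every nonzero $z \in k\langle \cB, \xi_1, \dots, \xi_r \rangle$ satisfies $z \sim w$ for some $k$-monomial $w$ in $\cB$.
\end{lem}
\begin{proof}
We use induction on $r$, for all $k$ and $\cB$ at once. The case $r = 0$ is Lemma \ref{monomials}. For $r > 0$, extend $\cB$ to a maximal independent set $\cB'$, and put
$$F = k\langle \cB, \xi_1, \dots, \xi_{r-1} \rangle, \qquad F' = \R\langle \cB', \xi_1, \dots, \xi_{r-1} \rangle.$$
By maximality, every nonzero $z \in \ns\R$ satisfies $z \sim z'$ for some $\R$-monomial $z'$ in $\cB'$, and such a $z'$ lies in $F'$.

We first show that no $a \in F'$ has the same type over $F$ as $\xi_r$. Suppose that $a$ does. The partial sums $\sigma_n = b_{r,0} + \dots + b_{r,n-1}$ lie in $F$, so $a - \sigma_n \sim b_{r,n}$ for all $n$. Only finitely many elements of $\cB'$ are needed to define $a$. Hence for some $n$,
$$a - \sigma_n \in \R\langle \cB' \setminus \{b_{r,n}\}, \xi_1, \dots, \xi_{r-1} \rangle.$$
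The inductive hypothesis applies to this field. It gives $b_{r,n} \sim w$ for an $\R$-monomial $w$ in $\cB' \setminus \{b_{r,n}\}$, contradicting independence.

Now let $z \in F\langle \xi_r \rangle \setminus F$. By the exchange property, $\xi_r = h(z)$ for a function $h$ definable over $F$. Choose $z' \in F'$ with $z' \sim z$. If $z'$ had the same type over $F$ as $z$, then $h(z') \in F'$ would have the same type over $F$ as $\xi_r$. So the types differ, and by o-minimality some $a \in F$ lies in the closed interval between $z$ and $z'$. Then $z \sim a$, and the inductive hypothesis for $F$ finishes the proof.
\end{proof}

\begin{lem}
\label{digits}
Let $(\epsilon_j)_{j \geq 1}$ be positive reals with $\epsilon_{j+1}/\epsilon_j \to 0$, and put $\sigma(S) = \sum_{j \in S}\epsilon_j$ for $S \subseteq \Z_{>0}$. Let $\cB$ be an independent set containing $\epsilon_j$ for all infinite $j$. Let $S_1, \dots, S_l \subseteq \ns\Z_{>0}$ be internal, and let $k \preceq \cR$ contain every $\st\sigma(S_i)$. Then every finite element of $k\langle \cB, \sigma(S_1), \dots, \sigma(S_l) \rangle$ has its standard part in $k$.
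\end{lem}
\begin{proof}
Let $T_i = S_i \cap \N$, and let $\delta_i$ be the indicator function of $S_i$ minus that of $\ns T_i$. Then $\delta_i$ vanishes at all standard $j$. So the difference
$$\sigma(S_i) - \sigma(T_i) = \sum_j \delta_i(j)\epsilon_j$$
is infinitesimal, and $\sigma(T_i) = \st\sigma(S_i) \in k$. For each nonzero $\delta \in \{-1, 0, 1\}^l$, let $D_\delta$ be the set of $j$ with $(\delta_1(j), \dots, \delta_l(j)) = \delta$. These sets are internal and pairwise disjoint, and all their elements are infinite. Each $\sigma(S_i) - \sigma(T_i)$ is an integer combination of the $\sigma(D_\delta)$.

If $D_\delta$ is a finite set, then $\sigma(D_\delta) \in k\langle \cB \rangle$. Otherwise let $j_0 < j_1 < \cdots$ be its first elements, indexed by $\N$. Since $\sum_{j \geq j_n}\epsilon_j \sim \epsilon_{j_n}$, we have
$$\sigma(D_\delta) - (\epsilon_{j_0} + \dots + \epsilon_{j_{n-1}}) \sim \epsilon_{j_n}.$$
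Thus Lemma \ref{lacunary} applies, with these $\sigma(D_\delta)$ as the $\xi_i$. Let $z$ be a finite element of the given field with $\st z \neq 0$. Then $z \sim w$ for a $k$-monomial $w$. By independence all exponents in $w$ vanish, so $\st z = w \in k$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $K$ be the field of exponents of $\cR$. Apply Proposition \ref{construction} to an arbitrary interval $I_0$ and a tree $p$, which we specify at the end. Write $\beta = \beta(\rho)$, and put
$$x_n = e^{-\rho\beta 2^n}, \qquad y_m = e^{-\beta 3^m}, \qquad u_j = e^{-\beta t_j}.$$
Thus $u_0 = 1$, and $u_j = x_{N_j}/y_{M_j}$ for $j \geq 1$. Let $E = E_2(\rho\beta) \cup E_3(\beta)$, and let $U$ be the closure of $\{u_j : j \in \N\}$.

For $j \geq 1$ put $\epsilon_j = u_{p(j)} - u_j$. By Proposition \ref{construction}(i) and the mean value theorem, $\epsilon_j > 0$ and $\log\epsilon_j + L_j$ is bounded. In particular $\epsilon_{j+1}/\epsilon_j \to 0$. We have $u_j = 1 - \sigma(S_j)$, where $S_j$ consists of $j$ and its ancestors, with the root omitted. Let $\cB$ consist of one $x_n$ for each block of infinite $n$, one $y_m$ for each block of free $m$, and all $\epsilon_j$ with $j$ infinite. By Proposition \ref{independence}, $\cB$ is independent.

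Let $f : \R^l \to \R$ be definable in $\cR$. Let $\cR_0$ be the expansion of $\Rbar$ by $f$ and the power functions with exponents in $K$. It is polynomially bounded and o-minimal with field of exponents $K$, and its language is countable. We take definable closures in $\cR_0$, and we let $k$ be the definable closure of $E \cup U$. We claim that
\begin{equation}
\label{closure}
\overline{f(E^l)} \subseteq k.
\end{equation}
Every point of the closure is $\st f(a)$ for some $a \in (\ns E)^l$. Each coordinate of $a$ is an element of $E$, or a rational power of an element of $\cB$, or a rational power of $y_{M_j} = x_{N_j}/u_j$ for some infinite $j$. So $f(a)$ lies in the definable closure of $k$, $\cB$ and finitely many elements $\sigma(S_j)$. We have $\st\sigma(S_j) = 1 - \st u_j \in k$, because $\st u_j \in U$. Lemma \ref{digits} now gives (\ref{closure}).

Next we bound the size of $k$. It is a countable union of sets $h(U^n)$ with $h : \R^n \to \R$ definable in $\cR_0$. For each $j$, every point of $U$ lies within $\sum_{i > j}\epsilon_i = O(e^{-2^j})$ of one of $u_0, \dots, u_j$. So $U^n$ has Hausdorff dimension zero. By $C^1$ cell decomposition, $\R^n$ is a finite union of sets on each of which $h$ is locally Lipschitz. Hence $k$ has Hausdorff dimension zero, and in particular it has no interior. If $U$ is countable, then so is $k$.

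The structure $\cR_\rho$ is a reduct of $(\cR, E)^\#$. By (\ref{closure}) and Fact \ref{fm}, every subset of $\R$ definable in $\cR_\rho$ has interior or is nowhere dense. If $U$ is countable, every such set has interior or is countable.

It remains to choose the tree. Let $T$ be the closure of $\{t_j : j \in \N\}$. It is homeomorphic to $U$, so it is compact and has no interior. By Proposition \ref{independence}, $\Lambda(\rho)$ is a closed subset of $T$ containing all non-isolated points of $T$. If a node $i$ has infinitely many children $j$, then their values $t_j$ differ from $t_i$ and converge to it.

For (i), let every node have infinitely many children. Then $T$ has no isolated points, so $\Lambda(\rho) = T$ is a Cantor set.

For (ii), give the root children $i_1, i_2, \dots$, and let the subtree starting at $i_n$ be the full countably branching tree of height $n$. Enumerate the nodes so that parents precede their children. Any pointwise limit of sets $S_j$ is, together with the root, a chain closed under taking parents. There is no infinite branch, so the limit is again one of the $S_j$. By compactness $U = \{u_j : j \in \N\}$, so $U$ and $T$ are countable. By induction on height, $t_{i_n}$ lies in the $n$-th Cantor--Bendixson derivative of $T$. Hence $T$ has infinite rank, and so does $\Lambda(\rho)$.
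\end{proof}

\end{document}
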